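\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\def\E{\mathbf E}
\def\F{\mathbf F}
\def\Risk{\mathbf R}
\def\ii{\mathrm i}
\def\eps{\varepsilon}
\def\Op{\mathrm{Op}}
\def\KL{\mathrm{KL}}

\title{Nonparametric Denoising of Signals Governed by an Unknown Partial Differential Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery, in Gaussian white noise, of a function $f$ of $d\ge2$ variables which has smoothness $\alpha$ and satisfies a differential inequality $\|Pf\|\le R$. The operator $P$ is of real principal type and of arbitrary order $k$. Its coefficients are unknown functions of H\"older smoothness $\beta$. We show that ignorance of $P$ leaves the exponent of the minimax $L_2$-rate unchanged if and only if $\beta\ge\max(1,\alpha-k+1)$. For $\alpha<d-1$ the resulting rate is $n^{-\alpha/(2\alpha+d-1)}$, so an unknown equation removes a whole dimension from the problem. If in addition $d\ge3$ and $\beta>d/(d-1)$, the rate is attained without logarithmic loss by an adaptive estimate computable in polynomial time. Typical examples are images carried by an unknown flow, waves in an unknown medium, and solutions of unknown quasilinear equations.
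\end{abstract}

\section{Introduction}
Let $W$ be a complex Gaussian white noise on $[0,1]^d$, with independent standard real and imaginary parts. We want to recover a complex-valued function $f$ from the observation
\begin{equation}\label{model}
Y(dx)=f(x)\,dx+\sigma n^{-1/2}\,W(dx),
\end{equation}
the continuous counterpart of regression on an $n$-point grid. If all we know is that $f$ has smoothness $\alpha$, the optimal $L_2$-rate is $n^{-\alpha/(2\alpha+d)}$. Many signals also obey a differential equation, but that equation is seldom available to the statistician. This leads to the following setting.
\begin{description}
\item[\rm A.] The signal has smoothness $\alpha$, and $Pf$ is bounded in a suitable norm for some linear partial differential operator $P$.
\item[\rm B.] The coefficients of $P$ vary from point to point and are unknown, as are the initial and boundary values of $f$.
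\item[\rm C.] The benchmark is the minimax risk for a \emph{known} operator. We ask when it can be attained, and whether this can be done by an efficient algorithm.
\end{description}

For functions of one variable, the question goes back to Nemirovski \cite{Nem} and to Goldenshluger and Nemirovski \cite{GN}. They showed that a function satisfying a differential inequality with unknown constant coefficients can be recovered on the observation grid almost as well as a function from a Sobolev ball. Juditsky and Nemirovski \cite{JN1,JN2} carried this program to several variables. Their signals are \emph{locally well-filtered}: in a window of width $T$, they are nearly reproduced by a shift-invariant filter with $\ell_2$-norm $O(T^{-d/2})$. Modulated smooth functions and harmonic functions have this property. Much sharper bounds for finite-dimensional shift-invariant spaces were obtained later in \cite{HJNO,Ost}.\footnote{Several other lines of work are related. Structural adaptation \cite{GL}, estimation of composite functions \cite{JLT} and bandelets \cite{LM} exploit unknown directions along which $f$ varies slowly, which is a first-order structure. The operator is assumed known in \cite{DBBB}. In \cite{NGW}, a coefficient of an elliptic equation with known source and boundary values is fitted by nonconvex penalized least squares. Identifying the operator itself requires a sufficiently rich solution \cite{HZZ}. We need no such condition.}

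Two obstacles keep general equations out of reach of this theory. First, their solutions are not well-filtered. Already for $\partial_1f=0$, a reproducing filter has norm at least of order $T^{-1/2}$. Second, variable coefficients destroy shift-invariance and turn the operator into an infinite-dimensional nuisance parameter. A search over this parameter takes exponential time, and it is statistically expensive as well. To preserve the inequality at frequency $\kappa$, one has to approximate the coefficients within $1/\kappa$. For Lipschitz coefficients this takes $\kappa^d$ parameters, as many as a signal with no structure has.

We show that both obstacles can be overcome for all operators of real principal type, and we find the exact regularity of the coefficients at which this becomes possible. Like the estimates of \cite{JN2}, ours adapt both to the structure and to the smoothness of the signal. They replace filters by dynamics. We cut $f$ into pieces which solve norm-preserving evolution equations with unknown generators, and we track these pieces without identifying the generators.

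The cutting is the classical microlocal factorization of operators of principal type \cite{Hor}. The efficient tracking procedure combines the Lyapunov design of adaptive observers \cite{NA,BSDR} with the analysis of online gradient descent \cite{Zin}. For rougher coefficients we hide the generator in a multiplicative noise, an idea akin to Maurey's empirical method and to randomized simulation of Hamiltonians \cite{Cam}. What is new is that the cost of either device can be kept within the cost of estimating the initial data.

\section{Nonparametric regression problem}
We begin with notation. Throughout, $d\ge2$. We write $\|\cdot\|$ for $L_2$-norms and operator norms, $|\cdot|$ for Euclidean norms, and $\langle j\rangle=1+|j|$. The space $C^\beta$ consists of functions whose derivatives of order at most $\lceil\beta\rceil-1$ are bounded, the highest ones being H\"older with exponent $\beta+1-\lceil\beta\rceil$. Thus $C^1$ means bounded and Lipschitz.

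For a distribution $h$ on $\mathbb R^d$ or on the unit torus, let $h_0$ be its part with frequencies $|\xi|\le1$, and let $h_j$ be its part with $2^{j-1}<|\xi|\le2^j$. The Nikolskii norm of order $\alpha\in\mathbb R$ is
$$\|h\|_{(\alpha)}=\sup_{j\ge0}2^{j\alpha}\|h_j\|.$$
On the unit cube we take the infimum over extensions. We use two standard facts (see, e.g., \cite{BCD}). These three versions of the norm are equivalent for distributions supported in a fixed compact subset of the open cube. Multiplication by a function from $C^\beta$ is bounded in $\|\cdot\|_{(\alpha)}$ when $-\beta<\alpha\le\beta$.

\subsection{Classes of signals}
\begin{defn}
Let $k\ge1$ be an integer, let $\alpha,R,M>0$ and $\beta>\max(0,k-\alpha)$, and put $s=\alpha-k+1$. An operator $P=\sum_{\nu_1+\dots+\nu_d=k}a_\nu(x)\partial^\nu$ on $[0,1]^d$ is \emph{admissible} if its coefficients are real, $\|a_\nu\|_{C^\beta}\le M$, and its symbol $p(x,\xi)=\sum_\nu a_\nu(x)\xi^\nu$ satisfies
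\begin{equation}\label{pt}
|\nabla_\xi p(x,\xi)|\ge1/M\qquad\text{for all $x$ and all $|\xi|=1$}.
\end{equation}
We set
$$\F_P=\{f:\ \|f\|_{(\alpha)}\le R,\ \|Pf\|_{(s)}\le R\},\qquad \F=\bigcup_{P\ \rm admissible}\F_P .$$
\end{defn}

\noindent{\bf Remark.} Condition (\ref{pt}) says that $P$ is of real principal type, that is, its real characteristics are simple. It holds for nonvanishing vector fields and for elliptic, strictly hyperbolic and ultrahyperbolic operators. No time direction is singled out. For a general $f$ of smoothness $\alpha$, the smoothness of $Pf$ is at best $s-1$, so the inequality asks for one more derivative. The restriction $\beta>k-\alpha$ is there only to give $Pf$ a meaning. When $\beta\ge s$, lower-order terms with coefficients in $C^\beta$ are absorbed by a change of $R$. Some bound on $f$ itself is indispensable, since $P$ may annihilate plane waves of arbitrarily high frequency.

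\subsection{Accuracy measures}
Fix $\gamma\in(0,1)$, and let $B_\gamma$ be the cube of edge $\gamma$ concentric with $[0,1]^d$. As in \cite{JN2}, the error is measured on this inner cube. The risk of a possibly randomized estimate $\widehat f$ on a class $\mathbf G$ is
$$\Risk(\widehat f;\mathbf G)=\sup_{f\in\mathbf G}\big(\E\|\widehat f-f\|^2_{L_2(B_\gamma)}\big)^{1/2},$$
and $\Risk^*(\mathbf G)$ is its infimum over all estimates. Our benchmark is
\begin{equation}\label{rate}
\Phi_n=R\cdot\begin{cases}
\left(\frac{\sigma^2}{R^2n}\right)^{\frac{\alpha}{2\alpha+d-1}},&\alpha<d-1,\\[1mm]
\left(\frac{\sigma^2}{R^2n}\right)^{1/3}\sqrt{\ln n},&\alpha=d-1,\\[1mm]
\left(\frac{\sigma^2}{R^2n}\right)^{\frac{\alpha+1}{2(\alpha+1)+d}},&\alpha>d-1.
\end{cases}
\end{equation}
The letters $C,c$ denote positive constants depending only on $d,k,\alpha,\beta,M,\gamma$.

\section{Estimator construction}
The construction uses $\sigma$, $n$, $\gamma$ and upper bounds on $k$ and $M$. It does not use $\alpha$, $\beta$ or $R$. The lemmas of this section are proved in the Appendix.

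\subsection{Preliminaries}
Adding an independent copy of the noise to (\ref{model}), and also subtracting it, gives two independent observations $Y'$, $Y''$ of $f$ with noise level $\eps=\sigma\sqrt{2/n}$. If $T$ is a linear contraction and $W'$ is an auxiliary white noise, then
\begin{equation}\label{white}
TY'+\eps(I-TT^*)^{1/2}W'
\end{equation}
is an observation of $Tf$ in \emph{white} noise of level $\eps$. We can therefore localize $f$ in space and in frequency and still keep the noise white.

We also need a known bound for exponential weights (cf.\ \cite{Zh}). Here $\KL$ is the Kullback--Leibler divergence.
\begin{lem}\label{ew}
Let $Z$ be an observation of an element $u$ of a real separable Hilbert space in white noise of level $\eps$. Given a prior $\pi$, let $\widehat u$ be the mean of the probability measure proportional to $\exp\{(2\langle v,Z\rangle-\|v\|^2)/(4\eps^2)\}\,\pi(dv)$. Then for every probability measure $Q$,
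$$\E\|\widehat u-u\|^2\le2\int\|v-u\|^2Q(dv)+8\eps^2\,\KL(Q,\pi).$$
\end{lem}

\subsection{Building blocks: tracking estimates}
Let $H$ be a real Euclidean space of dimension $N$. Suppose that a path $u:[0,1]\to H$ is observed through $Z(dt)=u(t)dt+\eps W(dt)$. Fix a \emph{gain} $\mu\in[1,N]$ and define $\rho>0$ by $\rho^2=\mu^3\eps^2N$. We assume that
\begin{equation}\label{evol}
\dot u=A(t)u+r,\qquad A(t)^*=-A(t),\qquad \|r\|\le\rho,\qquad |u(0)|\le\rho/\mu .
\end{equation}
In particular, $|u(t)|\le2\rho$. The generator $A$ is an unknown combination of known skew-symmetric operators $A_l(t)$, which form a finite \emph{dictionary} with
\begin{equation}\label{dict}
\textstyle\sum_l\|A_l(t)\|^2\le N\qquad\text{for all }t.
\end{equation}

\noindent{\bf The observer.} Put $\delta=1/(9N^8)$, $t_i=i\delta$ and $\eta=\mu/\rho^2$. Let $A_{l,i}$ be the mean of $A_l$ over $[t_i,t_{i+1}]$, and let $\mathrm{Pr}_b$ be the projection onto the centered Euclidean ball of radius $b$. Starting from $v_0=0$ and $\theta^0=0$, compute
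\begin{equation}\label{obs}
\begin{aligned}
z_i&=Z([t_i,t_{i+1}])-\delta v_i,& J_i\vartheta&=\textstyle\sum_l\vartheta_lA_{l,i}v_i,\\
v_{i+1}&=\mathrm{Pr}_{2\rho}\big(v_i+\delta J_i\theta^i+\mu z_i\big),\qquad&\theta^{i+1}&=\mathrm{Pr}_N\big(\theta^i+\eta J_i^*z_i\big).
\end{aligned}
\end{equation}
The estimate $\widehat u$ equals $v_i$ on $[t_i,t_{i+1})$.
\begin{lem}\label{lobs}
Let {\rm(\ref{evol})} hold with $A(t)=\sum_l\theta_lA_l(t)$, where $\theta$ is a constant vector and $|\theta|\le N$. Then, with an absolute constant $C$,
$$\E\|\widehat u-u\|^2\le C(1+|\theta|^2)\,\mu\eps^2N .$$
\end{lem}
Fitting $u$ and $\theta$ jointly is a nonconvex problem, and $\theta^i$ need not approach $\theta$. The update of $\theta^i$ only has to cancel the effect of the parameter error on the energy of $u-v$.

\medskip\noindent{\bf The diffusion estimate.} Now let the $A_l$ be constant in time. Let $\pi$ be the law of the solution of the It\^o equation
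\begin{equation}\label{prior}
dv=\tau\textstyle\sum_lA_lv\,dB_l+\mu\eps\,dB',\qquad v(0)=0,\qquad\tau^2=1/(4\mu N),
\end{equation}
where $B_l$ and $B'$ are independent standard Brownian motions in $\mathbb R$ and in $H$. Let $\widetilde u$ be the estimate of Lemma \ref{ew} with this prior.
\begin{lem}\label{ldif}
Let {\rm(\ref{evol})} hold with $A(t)=\sum_l\theta_l(t)A_l$, where $\theta$ is any measurable function with $|\theta(t)|\le\Theta$. Then
$$\E\|\widetilde u-u\|^2\le(36+16\Theta^2)\,\mu\eps^2N .$$
\end{lem}
The dependence of $\theta$ on time costs nothing in this bound. This is what allows us to reach Lipschitz coefficients.

\subsection{The adaptive estimate}
{\bf Pieces.} Let $r_0>0$ be a small radius, fixed in Section \ref{pred} as a function of the design parameters. Choose finitely many smooth functions $\chi$, $0\le\chi\le1$, whose sum is 1 on $B_\gamma$. Each is supported in a ball of radius $r_0$ whose double lies in the open unit cube. Choose also finitely many smooth functions $\psi$, $0\le\psi\le1$, such that
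$$\textstyle\sum_{\kappa=1,2,4,\dots}\sum_\psi\psi(\xi/\kappa)=1\qquad\text{for }|\xi|\ge1.$$
Each $\psi$ is supported in the annulus $1/2\le|\xi|\le2$, within distance $r_0$ of one of its points. We regard $\chi f$ as a function on the unit torus and put $D=\nabla/(2\pi\ii)$. The functions
$$g=\psi(D/\kappa)(\chi f)$$
are the \emph{pieces} of $f$ at frequency $\kappa$. They satisfy $\|g\|\le CR_\kappa$, where $R_\kappa=R\kappa^{-\alpha}$.

\medskip\noindent{\bf Dictionaries.} Let $d\ge3$. Given an axis $\iota\in\{1,\dots,d\}$, write $t=x_\iota$ and let $y$ collect the other coordinates. Let $H$ be the space of complex trigonometric polynomials in $y$ of degree at most $3\kappa$ in each variable. Its real dimension is $N=2(6\kappa+1)^{d-1}$. Let $\Pi$ be the orthogonal projector onto $H$, and put
$$X^\sharp=\tfrac12\Pi(X-X^*)\Pi .$$
Let $T^m$ be the shift of the argument by $m/(8\kappa)$. Both of our dictionaries consist of the space-varying filters
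\begin{equation}\label{atoms}
A_l=\frac{c_d\,\kappa}{w_j\langle m\rangle^{d}}\,\big(z\,e_j\,T^m\big)^\sharp,\qquad l=(j,m,z),\quad m\in\mathbb Z^{d-1},\quad|m|\le\kappa,\quad z\in\{1,\ii\}.
\end{equation}
\begin{description}
\item[\rm I.] In the first dictionary, $j\in\mathbb Z^d$, $|j|_\infty\le\kappa^{(d-1)/d}$, $e_j=e^{2\pi\ii j\cdot x}$ and $w_j=\langle j\rangle^{d/(d-1)}\ln(1+\langle j\rangle)$.
\item[\rm II.] In the second, $j\in\mathbb Z^{d-1}$, $|j|_\infty\le6\kappa$ and $e_j=e^{2\pi\ii j\cdot y}$. Here $w_j=\langle j\rangle$ for $d\ge4$, and $w_j=\langle j\rangle\ln(1+\langle j\rangle)$ for $d=3$.
\end{description}
In both cases $\sum_jw_j^{-2}\le C(d)\kappa^{d-3}$. Hence (\ref{dict}) holds for a suitable $c_d>0$.

\begin{lem}\label{lred}
Let $d\ge3$, $\beta\ge\max(1,s)$ and $f\in\F$. For every piece $g$ at frequency $\kappa$ there is an axis $\iota$ such that $u(t)=g(t,\cdot)$ satisfies
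$$\dot u=A(t)u+r,\qquad\|r\|\le CR_\kappa,\qquad|u(0)|\le CR_\kappa/\kappa,$$
with $A(t)=\sum_l\theta_l(t)A_l$ in dictionary {\rm II} and $|\theta(t)|\le C$. If $\beta>d/(d-1)$, the same holds with $A(t)=\sum_l\theta_lA_l(t)$ in dictionary {\rm I} and $|\theta|\le C$.

There are two exceptions. If $\beta=s=1$, the bound on $r$ is multiplied by $\sqrt{\ln2\kappa}$. If $\beta=1$ and $d=3$, the bound on $\theta(t)$ is multiplied by $\ln2\kappa$.
\end{lem}

\noindent{\bf Aggregation.} For each piece with $\kappa\le n$, we use $Y'$ and (\ref{white}) to form the following candidates: zero; the raw estimate $\psi(D/\kappa)(\chi Y')$; and the observer with dictionary I, for every axis $\iota$ and every gain $\mu\in\{1,2,4,\dots,\kappa\}$. We project the candidates onto the frequencies $\kappa/2\le|\xi|\le2\kappa$. We then combine them by Lemma \ref{ew}, using $Y''$ and the uniform prior. Pieces with $\kappa>n$ are estimated by zero, and the mean of $\chi f$ is estimated by $\int\chi\,dY'$. The estimate $\widehat f_n$ is the sum of all these terms.

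For fixed design parameters, $\widehat f_n$ is computable in polynomial time. It uses $n^{C(d)}$ Fourier coefficients of the observations $\chi Y$, auxiliary Gaussian numbers, arithmetic operations and evaluations of elementary functions. Quantities which depend only on the cutoffs are regarded as precomputed.

The estimate $\widetilde f_n$ is defined in the same way, with the diffusion estimate and dictionary II in place of the observer. For $d=2$ it uses a different prior, given in step $3^0$ of Section \ref{pmain}.

\section{Main result}
\begin{thm}\label{main}
Let $d\ge2$ and $\beta_*=\max(1,\alpha-k+1)$. The following statements hold for all sufficiently large $n$.
\begin{enumerate}
\item[\rm(i)] If $\beta\ge\beta_*$, then
$$\Risk(\widetilde f_n;\F)\le CL_n\Phi_n .$$
Here $L_n=\ln^2n$ if $d=2$, or if $\beta=1$ and either $d=3$ or $\alpha=k$. In all other cases $L_n=1$.
\item[\rm(ii)] If $\beta\ge\beta_*$, $d\ge3$ and $\beta>d/(d-1)$, then the polynomial-time estimate satisfies
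$$\Risk(\widehat f_n;\F)\le C\Phi_n .$$
\item[\rm(iii)] For every admissible non-elliptic operator $P$ with constant coefficients, $\Risk^*(\F_P)\ge c\,\Phi_n$, where $c$ may also depend on $P$.
\item[\rm(iv)] If $\beta<\beta_*$ and $M\ge M_0(d,k)$, then $\Risk^*(\F)\ge n^{c}\,\Phi_n$.
\end{enumerate}
\end{thm}

For $\alpha<d-1$, the quantity $\Phi_n$ is the minimax rate for functions of $d-1$ variables. For $\alpha>d-1$, it is the rate for smoothness $s+k$, as if the bound on $Pf$ were a bound on all derivatives of order $k$. This is the multivariate form of the phenomenon found in \cite{Nem}. By (i) and (iii), knowing a non-elliptic operator, even one with constant coefficients, would not improve these exponents. By (iv), the threshold $\beta_*$ cannot be lowered.

The theorem has limitations. We do not know whether polynomial time suffices when $d=2$ or when $\beta_*\le\beta\le d/(d-1)$. The degree of the polynomial in (ii) is large, and we have not tried to reduce it. Finally, \cite{Nem,GN,JN2} treat grid observations, all $L_q$-losses and modulation at arbitrarily high frequencies, so their results are not contained in ours.

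\section{Examples}
{\bf Moving images.} Let $d=3$, and let $\partial_tf+v(t,y)\cdot\nabla_yf=0$ for an unknown velocity field $v$. Images with sharp edges have $\alpha=1/2$, for which smoothness alone gives the rate $n^{-1/8}$. For Lipschitz $v$, Theorem \ref{main} gives $n^{-1/6}$ up to a logarithm. This is the rate for a single still frame of smoothness $1/2$ which receives all $n$ observations. For $v\in C^\beta$ with $\beta>3/2$, the rate $n^{-1/6}$ is attained in polynomial time. For $\beta<1$ it is unattainable.

\medskip\noindent{\bf Waves.} Let $d=4$, and let $\partial_t^2f=\sum a_{ij}(t,y)\partial_i\partial_jf$ with an unknown, uniformly positive definite matrix $a$. For $1<\alpha<2$ and Lipschitz $a$, the minimax rate is exactly $n^{-\alpha/(2\alpha+3)}$, the same as for the known equation $\partial_t^2f=\Delta_yf$ with a source term. Caustics are allowed, and so is any number of crossing wave fronts. For $\beta>4/3$ the rate is attained in polynomial time.

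\medskip\noindent{\bf Nonlinear equations.} Let a real function $f$, bounded in $C^\alpha$ with $\alpha>k$, solve
$$\textstyle\sum_\nu a_\nu(x,f,\dots,\nabla^{k-1}f)\,\partial^\nu f=b(x,f,\dots,\nabla^{k-1}f).$$
Suppose that $a_\nu$ and $b$ are unknown functions bounded in $C^s$, and that (\ref{pt}) holds along $f$. After substituting $f$, the coefficients and the right-hand side are bounded in $C^s$ as functions of $x$. Thus $f\in\F$ with $\beta=s=\beta_*$, and part (i) applies exactly at its threshold. Part (ii) applies if $d\ge3$ and $\alpha>k+1/(d-1)$.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{ew}}
Write $Z=u+\eps W$. Put $q(v)=\|v-u\|^2/\eps^2$ and $\ell(v)=\langle v-u,W\rangle/(2\eps)-q(v)/4$. The measure in the lemma is $\widehat\pi\propto e^{\ell}\pi$, and $\E e^{\ell(v)+q(v)/8}=1$. Applying Jensen's inequality twice, we get
$$0\ge\E\ln\int e^{\ell+q/8}d\pi\ge\E\ln\int e^\ell d\pi+\tfrac18\,\E\int q\,d\widehat\pi .$$
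On the other hand, $\ln\int e^\ell d\pi\ge\int\ell\,dQ-\KL(Q,\pi)$, and $\E\ell=-q/4$. It remains to use the convexity of $q$. \qed

\subsection{Proof of Lemma \ref{lobs}}
Put $u_i=u(t_i)$, $e_i=u_i-v_i$, $\vartheta^i=\theta-\theta^i$ and $\bar A_i=\sum_l\theta_lA_{l,i}$. By (\ref{dict}), $\|A(t)\|\le N^{3/2}$. Hence $\|\dot u\|\le3N^{3/2}\rho$, and
\begin{equation}\label{osc}
|u(t)-u_i|\le N^{-5/2}\rho\qquad\text{for }t\in[t_i,t_{i+1}].
\end{equation}
It follows that
$$u_{i+1}=u_i+\delta\bar A_iu_i+\delta r_i,\qquad z_i=\delta(e_i+b_i)+\eps w_i,$$
where $\sum_i\delta|r_i|^2\le4\rho^2$, $|b_i|\le N^{-5/2}\rho$, and $w_i\sim\mathcal N(0,\delta I)$ is independent of the past. We also have $|e_i|\le4\rho$, $|\vartheta^i|\le2N$ and $\mathrm{tr}\,J_i^*J_i\le4\rho^2N$.

The projections in (\ref{obs}) do not increase the errors. Before the projections, the new errors are
$$e_i+\delta F_i-\mu\eps w_i\quad\text{and}\quad\vartheta^i-\eta J_i^*z_i,\qquad\text{where }F_i=\bar A_ie_i+J_i\vartheta^i+r_i-\mu(e_i+b_i).$$
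Let $V_i=|e_i|^2+|\vartheta^i|^2/\eta$, and expand the squares. The term $\langle e_i,\bar A_ie_i\rangle$ vanishes by skew-symmetry. The term $2\delta\langle e_i,J_i\vartheta^i\rangle$ occurs twice with opposite signs and cancels. Thus, conditionally on the past,
$$\E V_{i+1}\le V_i-2\mu\delta|e_i|^2+2\delta\langle e_i,r_i\rangle+(\mu^2+4\mu)\eps^2N\delta+\Omega_i,$$
where
\begin{align*}
\Omega_i&=2\delta|b_i|\big(\mu|e_i|+|J_i\vartheta^i|\big)+\delta^2|F_i|^2+\eta\delta^2|J_i^*(e_i+b_i)|^2\\
&\le16\,\delta\rho^2/N+2\delta^2|r_i|^2+C\delta^2N^3\rho^2 .
\end{align*}
By the choice of $\delta$, we have $\sum_i\Omega_i\le C\rho^2/N\le C\rho^2/\mu$. Furthermore,
$$2\langle e_i,r_i\rangle\le\mu|e_i|^2+|r_i|^2/\mu,\qquad(\mu^2+4\mu)\eps^2N\le5\rho^2/\mu,\qquad V_0\le(1+|\theta|^2)\rho^2/\mu .$$
Summing over $i$ gives $\mu\sum_i\delta\,\E|e_i|^2\le C(1+|\theta|^2)\rho^2/\mu$. The lemma follows from (\ref{osc}), since $\rho^2/\mu^2=\mu\eps^2N$. \qed

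\subsection{Proof of Lemma \ref{ldif}}
Let $Q$ be the law of the solution of
$$dv=[A(t)v+\mu(u-v)]\,dt+\tau\textstyle\sum_lA_lv\,dB_l+\mu\eps\,dB',\qquad v(0)=0,$$
and put $e=u-v$. We have $\tau^2\sum_l|A_lv|^2\le|v|^2/(4\mu)\le2\rho^2/\mu+\mu|e|^2/2$. By It\^o's formula and skew-symmetry,
\begin{align*}
\tfrac d{dt}\E|e|^2&=-2\mu\E|e|^2+2\E\langle e,r\rangle+\tau^2\textstyle\sum_l\E|A_lv|^2+\mu^2\eps^2N\\
&\le-\mu\E|e|^2+2|r|^2/\mu+3\rho^2/\mu .
\end{align*}
Integrating, we get $\E\|e\|^2\le6\rho^2/\mu^2=6\mu\eps^2N$.

The process $v$ solves (\ref{prior}) with $B_l$ replaced by $B_l+\int\theta_l/\tau$ and $B'$ replaced by $B'+\int e/\eps$. If $h$ is adapted and $\E\int|h|^2<\infty$, the divergence of the law of $B+\int h$ from Wiener measure is at most $\frac12\E\int|h|^2$. This is a standard consequence of Girsanov's theorem \cite{Leh}. Equation (\ref{prior}) has a unique strong solution, and measurable maps do not increase the divergence. Therefore
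$$\KL(Q,\pi)\le\frac{\Theta^2}{2\tau^2}+\frac{\E\|e\|^2}{2\eps^2}\le(2\Theta^2+3)\mu N .$$
Lemma \ref{ew} completes the proof. \qed

\subsection{Proof of Lemma \ref{lred}}\label{pred}
Steps $1^0$--$3^0$ are valid for all $d\ge2$.

\medskip\noindent{\bf 1$^0$.} We first choose $r_0$. For a real vector $a=(a_\nu)$, put $p_a(\xi)=\sum a_\nu\xi^\nu$. Consider the pairs $(a,\zeta)$ such that $|a_\nu|\le M$, $p_a$ satisfies (\ref{pt}), and $1/2\le|\zeta|\le2$. They form a compact set. Near each of them there is an identity
\begin{equation}\label{fact}
\xi_\iota-\Lambda(a,\xi')=G(a,\xi)\,p_a(\xi)
\end{equation}
with smooth real $\Lambda$ and $G$, where $\xi'$ collects the coordinates other than $\xi_\iota$. Indeed, if $p_a(\zeta)\ne0$, take $\Lambda=0$ and $G=\xi_\iota/p_a$. If $p_a(\zeta)=0$, choose $\iota$ with $\partial_\iota p_a(\zeta)\neq0$, and let $\Lambda$ be the simple root given by the implicit function theorem.

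Using cutoffs, we extend $\Lambda$ and $G$ to smooth compactly supported functions whose frequency variables are confined to $(-4,4)$. We fix finitely many identities (\ref{fact}) whose domains cover the compact set. We then take $r_0$ so small that, for every pair $(a^*,\zeta)$ of the set, one identity holds whenever $\max_\nu|a_\nu-a_\nu^*|\le2\sqrt d\,Mr_0$ and $|\xi-\zeta|\le r_0$.

\medskip\noindent{\bf 2$^0$.} Let $f\in\F_P$. The commutator $[P,\chi]$ has order $k-1$, and $-\beta<s\le\beta$. Hence $\|P(\chi f)\|_{(s)}\le CR$. Let $a^*$ be the value of the coefficients at the center of the ball which supports $\chi$. We replace $a(x)$ by $a^*+\widetilde\chi(x)(a(x)-a^*)$, where $0\le\widetilde\chi\le1$ is a smooth cutoff which equals 1 near this ball and is supported in its double. This does not change $P(\chi f)$. The coefficients are now periodic, and a single identity (\ref{fact}) holds for $a=a(x)$, all $x$ and all $\xi\in\operatorname{supp}\psi$.

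Put $\Psi=\psi(D/\kappa)$ and $h=\partial^\nu(\chi f)$, so that $\|h\|_{(s-1)}\le CR$. We claim that
\begin{equation}\label{comm}
\|[\Psi,a_\nu]h\|\le CR\kappa^{-s}.
\end{equation}
By Jackson's theorem, $a_\nu$ is uniformly within $CK^{-\beta}$ of a trigonometric polynomial with frequencies $|\xi|\le K$. We split $h$ into three frequency ranges.
\begin{itemize}
\item The part with $\kappa/8<|\xi|\le4\kappa$ has norm at most $CR\kappa^{1-s}$. The operator $\Psi$ is a convolution with a Schwartz kernel of width $1/\kappa$, and $a_\nu$ is Lipschitz. Hence $\|[\Psi,a_\nu]\|\le C/\kappa$.
\item The part with $|\xi|\le\kappa/8$ is annihilated by $\Psi$, and so is its product with a polynomial with $K=\kappa/8$. It therefore contributes at most $CR\kappa^{-\beta+(1-s)_+}\le CR\kappa^{-s}$. When $s=1$ there is an extra factor $\sqrt{\ln2\kappa}$, which is absorbed unless $\beta=1$.
\item In the same way, a dyadic part $h_j$ with $2^j>4\kappa$ contributes at most $CR\,2^{j(1-s-\beta)}$. Since $\beta+s>1$ and $\beta\ge1$, these terms sum to at most $CR\kappa^{-s}$.
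\end{itemize}
This proves (\ref{comm}), with the stated exception. Consequently,
\begin{equation}\label{Pg}
\|p(x,D/\kappa)g\|\le CR\kappa^{-s-k}=CR_\kappa/\kappa .
\end{equation}
The support of $\chi$ is at distance at least $r_0$ from the hyperplanes $x_\iota\in\mathbb Z$. The rapid decay of the kernel of $\Psi$ thus gives $|u(0)|\le CR_\kappa/\kappa$.

\medskip\noindent{\bf 3$^0$.} Consider symbols which are 8-periodic in $\xi$,
$$b(x,\xi)=\textstyle\sum_mb_m(x)e^{2\pi\ii m\cdot\xi/8},$$
and for which $\|b_m\|_{C^\beta}$ decays faster than any power of $|m|$. Put $\Op(b)=\sum_mb_mT^m$. This operator is bounded, and it maps $e^{2\pi\ii\xi\cdot x}$ to $b(x,\xi/\kappa)e^{2\pi\ii\xi\cdot x}$. For a Lipschitz function $q$ we have $\|[T^m,q]\|\le C|m|\,\|q\|_{C^1}/\kappa$. Summing these bounds, we get
\begin{equation}\label{calc}
\|\Op(b)\Op(b')-\Op(bb')\|\le C/\kappa,\qquad\|\Op(b)^*-\Op(\bar b)\|\le C/\kappa .
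\end{equation}
The periodic extensions of $G(a(x),\xi)$ and of $\lambda(x,\xi')=\Lambda(a(x),\xi')$ are such symbols. So is that of $p(x,\xi)$, after a smooth cutoff outside $|\xi|\le2$. Applying $\Op(G)$ to $p(x,D/\kappa)g$ and using (\ref{fact}), (\ref{Pg}) and (\ref{calc}), we obtain
\begin{equation}\label{first}
\|\partial_tg-Xg\|\le CR_\kappa,\qquad X=2\pi\ii\kappa\,\Op(\lambda)=2\pi\ii\kappa\textstyle\sum_{m\in\mathbb Z^{d-1}}\lambda_m(t,y)T^m .
\end{equation}
The operator $X$ acts in $y$ for each fixed $t$. Since $\lambda$ is real, $\|X+X^*\|\le C$ by (\ref{calc}). Since $\Pi g=g$, the bound (\ref{first}) remains valid with $X^\sharp$ in place of $X$.

\medskip\noindent{\bf 4$^0$.} It remains to expand $X^\sharp$ in the dictionaries. A term of operator norm at most $C$ can be moved into $r$. In this way we discard the terms with $|m|>\kappa$.

For dictionary II, we expand $\lambda_m(t,\cdot)$ in a Fourier series. The terms with $|j|_\infty>6\kappa$ vanish under $\sharp$. The other terms give a combination of the operators (\ref{atoms}) with
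$$|\theta(t)|^2\le C\textstyle\sum_m\langle m\rangle^{2d}\sum_jw_j^2|\widehat\lambda_m(t,j)|^2 .$$
On the torus, $C^\beta$ embeds in the Sobolev space $W_2^1$, and in $W_2^b$ for every $b<\beta$. Hence the right-hand side is at most $C$, or at most $C\ln^22\kappa$ if $d=3$ and $\beta=1$.

For dictionary I, we replace $\lambda_m$ by its Fourier sum over $|j|_\infty\le K=\kappa^{(d-1)/d}$. By the theorems of Jackson and Lebesgue, the uniform error is at most $CK^{-\beta}\ln^d(2K)\|\lambda_m\|_{C^\beta}$. This is at most $C\|\lambda_m\|_{C^\beta}/\kappa$ when $\beta>d/(d-1)$, so the error goes into $r$. The embedding in $W_2^b$, with $d/(d-1)<b<\beta$, gives $|\theta|\le C$. \qed

\subsection{Proof of Theorem \ref{main}}\label{pmain}
{\bf 1$^0$.} Let $d\ge3$. Put
$$\mu_\kappa=\Big(\frac{R_\kappa^2}{\eps^2\kappa^{d-1}}\Big)^{1/3},\qquad S_\kappa=\eps^2\kappa^{d-1}\min(\mu_\kappa^3,\ \mu_\kappa,\ \kappa).$$
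We claim that every piece with $\kappa\le n$ has a candidate with mean squared error at most $CL_n^2S_\kappa$.

The zero candidate has error at most $CR_\kappa^2$, and the raw one has error at most $C\eps^2\kappa^d$. We may therefore assume that $1\le\mu_\kappa\le\kappa$. We may also assume that $\kappa$ exceeds any fixed constant, so that the condition $|\theta|\le N$ of Lemma \ref{lobs} holds.

Let $C_1R_\kappa$ bound both $\|r\|$ and $\kappa|u(0)|$ in Lemma \ref{lred}. Let $\mu\ge1$ be the least power of 2 with $\mu^3\eps^2N\ge C_1^2R_\kappa^2$. Then $\mu\le C\mu_\kappa$. If $\mu>\kappa$, the raw candidate suffices. Otherwise (\ref{evol}) holds, and Lemma \ref{lobs} or Lemma \ref{ldif} bounds the error by $C\mu\eps^2N\le CS_\kappa$. The exceptions in Lemma \ref{lred} multiply this bound by at most $C\ln^{7/3}n$. The claim is proved.

\medskip\noindent{\bf 2$^0$.} By Lemma \ref{ew}, applied conditionally on the candidates, the aggregated estimate of a piece has mean squared error at most $CL_n^2S_\kappa+C\eps^2\ln n$. The number of pieces at each $\kappa$ is bounded, and the errors at well separated frequencies are orthogonal. For large $n$, we have $S_\kappa=R_\kappa^2$ whenever $\kappa>n$. Hence the squared risk is at most
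$$CL_n^2\textstyle\sum_\kappa S_\kappa+C\eps^2\ln^2n .$$
Put $\kappa_-=(R/\eps)^{2/(2\alpha+d+2)}$ and $\kappa_+=(R/\eps)^{2/(2\alpha+d-1)}$. Then
$$S_\kappa=\begin{cases}\eps^2\kappa^d,&\kappa\le\kappa_-,\\ R^{2/3}\eps^{4/3}\kappa^{2(d-1-\alpha)/3},&\kappa_-\le\kappa\le\kappa_+,\\ R^2\kappa^{-2\alpha},&\kappa\ge\kappa_+.\end{cases}$$
Summing the geometric series gives
\begin{equation}\label{sum}
\textstyle\sum_\kappa S_\kappa\asymp\sum_{\kappa_-\le\kappa\le\kappa_+}S_\kappa\asymp\Phi_n^2 .
\end{equation}
Since $\eps^2\ln^2n=o(\Phi_n^2)$, this proves (ii), and also (i) for $d\ge3$.

\medskip\noindent{\bf 3$^0$.} Let $d=2$. By homogeneity, $\Lambda$ in (\ref{fact}) is locally linear in $\xi'$. Thus (\ref{first}) reads $\|\partial_tg+b\,\partial_yg\|\le CR_\kappa$. Here $b$ is real and periodic, and $\|b\|_{C^1}\le C_0$ with $C_0$ depending only on the design parameters.

For each such field $b$, let $U_b(t,y)$ be its flow: $\partial_tU_b=b(t,U_b)$ and $U_b(0,y)=y$. These flows are uniformly bi-Lipschitz in $y$, and their derivatives $\partial_tU_b$, $\partial_yU_b$, $\partial_t\partial_yU_b$ are uniformly bounded. Their Faber--Schauder coefficients at level $(j_1,j_2)$ are therefore $O(2^{-j_1-j_2})$. Keeping the levels $j_1+j_2\le J$ leaves $O(J2^J)$ coefficients and a uniform error $O(J2^{-J})$. Rounding these coefficients, we see that the set of flows contains a uniform $1/(\kappa\mu)$-net whose cardinality has logarithm at most $C\kappa\mu\ln^3n$.

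We define $\pi$ as the uniform mixture, over the fields $b'$ of this net, of the laws of
$$dv=(-b'\partial_y)^\sharp v\,dt+\mu\eps\,dB',\qquad v(0)=0 .$$
Let $U_{b'}$ be the element of the net nearest to $U_b$, and define $g'$ by $g'(t,U_{b'}(t,y))=g(t,U_b(t,y))$. Then
$$\|g'-g\|\le\frac{2\|\partial_yg\|}{\kappa\mu}\le\frac{CR_\kappa}\mu,\qquad\|\partial_yg'\|\le C\kappa R_\kappa,\qquad\|\partial_tg'+b'\partial_yg'\|\le CR_\kappa .$$
Put $u=\omega(D_y/\kappa)g'$, where $\omega$ is a smooth cutoff which equals 1 on $[-2,2]$ and is supported in $(-3,3)$. Then $u(t)\in H$, $u(0)=g(0,\cdot)$ and $\|u-g\|\le CR_\kappa/\mu$. The commutator of $b'$ with $\omega(D_y/\kappa)$ has norm at most $C/\kappa$, and the symmetric part of $b'\partial_y$ is bounded. Hence $u$ satisfies (\ref{evol}) with $A=(-b'\partial_y)^\sharp$, if $\mu$ is chosen as in $1^0$ with $C_1$ large enough.

The proof of Lemma \ref{ldif}, without the multiplicative noise, now gives a measure $Q$ with
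$$\int\|v-g\|^2Q(dv)\le C\mu\eps^2N,\qquad\KL(Q,\pi)\le3\mu N+C\kappa\mu\ln^3n .$$
By Lemma \ref{ew}, the claim of $1^0$ holds for $d=2$ as well. The case $\beta=s=1$ costs a further factor $\ln^{1/3}n$, which $L_n^2$ absorbs. Step $2^0$ completes the proof of (i).

\medskip\noindent{\bf 4$^0$.} We turn to the lower bounds. The functions $\varphi_\xi(x)=e^{2\pi\ii\xi\cdot x/\gamma}$, $\xi\in\mathbb Z^d$, are orthogonal on $B_\gamma$. Let $P$ be as in (iii). Its characteristic cone contains a small smooth patch of a hypersurface near a point of norm $3/2$. For large $\kappa$ and $1\le\mu\le\kappa$, let $\Gamma_{\kappa,\mu}$ be the set of integer points within distance $\sqrt d+c\mu$ of this patch dilated by $\kappa$. It contains no opposite pairs, and
$$\#\Gamma_{\kappa,\mu}\asymp\mu\kappa^{d-1},\qquad\kappa<|\xi|<2\kappa\ \text{ and }\ |p(\xi)|\le C\mu\kappa^{k-1}\ \text{ on }\Gamma_{\kappa,\mu}.$$
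Consider the functions
$$f=c_0\eps\textstyle\sum_{\kappa_-\le\kappa\le\kappa_+}\sum_{\xi\in\Gamma_{\kappa,\mu_\kappa}}\pm\varphi_\xi .$$
The part of $f$ at frequency $\kappa$ has norm at most $Cc_0R_\kappa/\mu_\kappa$, and its image under $P$ has norm at most $Cc_0R\kappa^{-s}$. For small $c_0$, all these functions belong to $\F_P$. A change of one sign moves the law of $Y$ by a bounded divergence. Assouad's lemma \cite[Ch.~2]{Tsy} bounds the squared risk from below by $c\sum\eps^2\mu_\kappa\kappa^{d-1}$. By (\ref{sum}), this proves (iii).

\medskip\noindent{\bf 5$^0$.} Let $\Delta_0=\beta_*-\beta>0$. To prove (iv), we add a perturbation to a fixed carrier and absorb its residual into the coefficients. Let $P_0$ have the symbol
$$\xi_1|\xi|^{k-1}\ \ (k\text{ odd}),\qquad\xi_1\xi_2|\xi|^{k-2}\ \ (k\text{ even},\ d=2),\qquad(2\xi_1^2-|\xi|^2)|\xi|^{k-2}\ \ (k\text{ even},\ d\ge3).$$
We choose $M_0$ so that $P_0$ and its small real perturbations in $C^\beta$ are admissible. We call the first two cases \emph{flat}, and in these cases we take the patch of $4^0$ in the hyperplane $\xi_1=0$.

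Let $\kappa$ be a large integer. Put $K=\#\Gamma_{\kappa,\mu}$, $h=\eps\sqrt{K\ln\kappa}$ and
$$\phi=c_0\eps\textstyle\sum_{\xi\in\Gamma_{\kappa,\mu}}\pm\operatorname{Re}\varphi_\xi .$$
By the Salem--Zygmund bound for random trigonometric polynomials \cite[Ch.~6]{Kah}, at least half of the sign patterns satisfy
$$\|\phi\|_\infty\le Ch,\qquad\|P_0\phi\|_\infty\le C\mu\kappa^{k-1}h,\qquad\text{and, in the flat cases, }\ \|\partial_1\phi\|_\infty\le C\mu h .$$
We keep only these patterns. By Bernstein's inequality, each further derivative costs a factor $C\kappa$.

Next we choose a real carrier $f_0$ and a real weight $\omega$ such that
\begin{equation}\label{carrier}
\|f_0\|_{(\alpha)}\le R/2,\qquad\|P_0f_0\|_{(s)}\le R,\qquad|\nabla^kf_0|\asymp R\kappa^{(1-s)_+}\ \text{ on }\operatorname{supp}\omega .
\end{equation}
\begin{itemize}
\item If $s\ge1$, take $f_0=cRx_1^k$ and $\omega=1$.
\item If $s<1$ and the case is flat, put $z=8\pi\kappa x_2/\gamma$ and $f_0=cR\kappa^{-\alpha}\cos(z-k\pi/2)$. Let $\omega$ be a fixed nonzero smooth $2\pi$-periodic function of $z$, supported where $|\cos z|\ge1/2$.
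\item In the remaining case, let $\zeta_1,\dots,\zeta_4$ be the characteristic vectors $(1,\pm1,0,\dots)$ and $(1,0,\pm1,\dots)$, in this order. Put $z_1=\kappa\zeta_1\cdot x+\pi/4$ and $z_i=\kappa\zeta_i\cdot x$ for $i>1$. Take $f_0=cR\kappa^{-\alpha}\sum_i\cos(z_i-k\pi/2)$ and $\omega=1$. Since $z_1+z_2-z_3-z_4=\pi/4$, the four numbers $\cos z_i$ are never small together. Any three of the $\zeta_i$ are linearly independent and $k\ge2$, so the tensors $\zeta_i^{\otimes k}$ are linearly independent. This gives (\ref{carrier}).
\end{itemize}
Define
$$f=f_0+\omega\phi,\qquad P=P_0-\frac{P_0(\omega\phi)}{\sum_\nu(\partial^\nu f)^2}\sum_\nu(\partial^\nu f)\,\partial^\nu ,$$
the correction being zero outside $\operatorname{supp}\omega$. Suppose that, as $n\to\infty$,
\begin{equation}\label{small}
h\kappa^\alpha\to0,\qquad\mu h\kappa^{\alpha-\Delta_0}\to0 .
\end{equation}
The first condition gives $\|f\|_{(\alpha)}\le R$ and $|\nabla^kf|\asymp R\kappa^{(1-s)_+}$ on $\operatorname{supp}\omega$. The coefficients of $P-P_0$ then have $C^\beta$-norm at most
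$$C\mu h\kappa^{\beta+k-1-(1-s)_+}/R=C\mu h\kappa^{\alpha-\Delta_0}/R .$$
By the second condition, $P$ is admissible for large $n$. Since $Pf=P_0f_0$, we conclude that $f\in\F$.

A greedy choice gives $e^{cK}$ of the retained patterns at mutual Hamming distance at least $K/8$. The squared distances between the corresponding functions $f$ are of order $c_0^2\eps^2K$, both on $B_\gamma$ and on the unit cube. For nonconstant $\omega$, this holds because $|\phi-\phi'|^2$ and $\omega^2$ have no nonzero frequency in common. For small $c_0$, Fano's lemma \cite[Ch.~2]{Tsy} gives
$$\Risk^*(\F)\ge c\,\eps\sqrt K=c\,h/\sqrt{\ln\kappa}.$$

It remains to choose $\kappa$ and $\mu$. Fix $0<\Delta_1<\min(\Delta_0,1)$. If $\alpha\le d-1$, take $\mu=\kappa^{\Delta_1}$ and $h\kappa^\alpha\asymp1/\ln\kappa$. If $\alpha>d-1$, take $\mu=\kappa$ and $h\kappa^{\alpha'}\asymp1$, where $\alpha'=\alpha+1-\Delta_1$. In both cases (\ref{small}) holds. Up to logarithmic factors, the lower bound is $n^{-\alpha/(2\alpha+d-1+\Delta_1)}$ in the first case and $n^{-\alpha'/(2\alpha'+d)}$ in the second. Each exceeds $\Phi_n$ by a positive power of $n$. \qed

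\end{document}
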